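# Prime posets with no infinite antichain: ladders are the only obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pouzet and Zaguia proved that a prime interval order with no infinite antichain is countable and scattered. We remove the interval hypothesis and obtain an exact criterion: a prime poset with no infinite antichain is countable and scattered if and only if it omits three explicit posets of width two. We deduce a structure theorem for the posets omitting them, and extend the countability theorem to graphs with no infinite clique. For prime interval orders, we determine exactly which chains occur as the chain of maximal antichains, both when all antichains are finite and for each finite bound on the width.

## 1. Introduction

We work in ZFC. "Contains" and "omits" refer to induced copies, and "countable" includes finite. We write $x\parallel y$ when $x,y$ are distinct and incomparable, and $P^*$ for the dual of $P$. A poset is *FAC* if it has no infinite antichain, and *scattered* if it omits $\mathbb Q$.

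A *module* of a graph or poset is a set $M$ such that each element outside $M$ is related in the same way to all elements of $M$. The structure is *prime* if it has at least three elements and its only modules are $\emptyset$, the singletons and the whole set. It then has at least four elements.

A *Gallai decomposition* of a poset expresses it as a lexicographic sum of at least two nonempty parts, indexed by a chain, an antichain or a prime poset. For graphs, the index is edgeless, complete or prime. The maximal antichains of an interval order $P$ form a chain $AM(P)$, where $A\le B$ if each element of $A$ is at most some element of $B$.

### Previous results

Pouzet and Zaguia [10] proved the following.

* Every prime FAC interval order is countable and scattered. Hence every prime interval graph with no infinite clique is countable.
* Graphs with no infinite clique, or no infinite independent set, have Gallai decompositions. Hence FAC interval orders are built by lexicographic sums from chains, finite antichains and prime FAC interval orders.
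* For each countable ordinal $\alpha$, some prime FAC interval order $P$ has $AM(P)\cong\omega^{1+\alpha}$.

Beyond interval orders, the closest result I know is their earlier theorem [9]. It says that an infinite prime graph with no infinite clique contains a one-way infinite path or one of the graphs $\mathsf S$, $\mathsf{Cr}$, $H(\omega)$ defined below. There is a corresponding list for FAC posets. See [1, 8] for unavoidable subgraphs of general prime graphs. These lists detect neither uncountability nor the presence of $\mathbb Q$. Hollom [7] recently gave a structure theorem for countable non-scattered FAC posets, which does not involve primality.

### New results

For a chain $C$, the *ladder* $L(C)$ has elements $a_i,b_i$ $(i\in C)$. Its only strict comparabilities are
$$a_i<a_j,\qquad b_i<b_j,\qquad b_i<a_j\qquad (i<j).$$
Its incomparability graph is the *half graph* $H(C)$, whose edges are $a_ib_j$ for $i\le j$. We have $L(C)^*\cong L(C^*)$ and $H(C^*)\cong H(C)$. For $|C|\ge2$, the ladder is prime and has width two.

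**Theorem 1.** *Let $P$ be a prime FAC poset and $\kappa$ a regular uncountable cardinal.*

1. *For $C\in\{\mathbb Q,\kappa,\kappa^*\}$, $P$ contains $C$ if and only if it contains $L(C)$.*
2. *If $P$ is scattered, then $|P|\ge\kappa$ if and only if $P$ contains $L(\kappa)$ or $L(\kappa^*)$.*
3. *$P$ is countable and scattered if and only if it omits $L(\mathbb Q)$, $L(\omega_1)$ and $L(\omega_1^*)$.*

None of these three ladders contains another. Interval orders omit the disjoint sum of two 2-element chains, so they already omit the six-element poset $L(3)$. Thus Theorem 1 includes the first result of [10]. It shows, for instance, that excluding the disjoint sums of two *infinite* chains is enough.

Let $\mathsf T$ be the graph on $\mathbb N$ in which $m<n$ are adjacent exactly when $n$ is odd. It has both an infinite clique and an infinite independent set.

**Theorem 2.**

1. *A graph omits $\mathsf T$ if and only if all its induced subgraphs with at least two vertices have Gallai decompositions. A poset with at least two elements has a Gallai decomposition if its incomparability graph omits $\mathsf T$.*
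2. *The nonempty FAC posets omitting $L(\mathbb Q)$, $L(\omega_1)$ and $L(\omega_1^*)$ form the smallest class that contains the one-element posets and is closed under lexicographic sums indexed by nonempty chains, nonempty finite antichains, and countable scattered prime FAC posets.*

The *subdivided star* $\mathsf S$ has vertices $c,x_n,y_n$ and edges $cx_n,x_ny_n$ $(n<\omega)$. The *crown* $\mathsf{Cr}$ has vertices $x_n,y_n$ $(n<\omega)$ and edges $x_my_n$ for $m\ne n$. Subdivided stars and crowns of other sizes are defined in the same way.

**Theorem 3.** *Let $\kappa$ be regular and uncountable. Every prime graph with at least $\kappa$ vertices and no infinite clique contains $\mathsf S$, $\mathsf{Cr}$, $H(\mathbb Q)$ or $H(\kappa)$. For $\kappa=\omega_1$, none of the four graphs can be dropped.*

For interval orders we prove an exact converse to the theorem of [10], and a sharp version for finite width.

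**Theorem 4.** *Let $C$ be a chain and $k\ge2$ an integer.*

1. *$C\cong AM(P)$ for some prime FAC interval order $P$ if and only if $C$ is countable and scattered and $|C|\ge3$.*
2. *$C\cong AM(P)$ for some prime interval order $P$ of width at most $k$ if and only if $|C|\ge3$ and $C$ embeds in the lexicographic power $\mathbb Z^{k-1}$.*

## 2. Standard facts

An *interval* of a chain is a convex subset. We use the following results.

**(F1)** (Ramsey; Erdős–Dushnik–Miller [3]; Erdős–Rado [4].) Let $C$ be $\mathbb Q$, an infinite cardinal, or the dual of one. If the pairs from $C$ are coloured red and blue, there is an infinite all-red subset or an all-blue subset isomorphic to $C$.

**(F2)** (Hausdorff; see [11, Ch. 5].) If $\kappa$ is an infinite regular cardinal, every scattered chain of size at least $\kappa$ contains $\kappa$ or $\kappa^*$.

**(F3)** (Hausdorff; see [11, Ch. 5].) Let $\mathcal H_0$ consist of the one-element chains. For $\alpha>0$, let $\mathcal H_\alpha$ consist of the sums of members of $\bigcup_{\beta<\alpha}\mathcal H_\beta$ indexed by nonempty intervals of $\mathbb Z$. Every nonempty countable scattered chain lies in some $\mathcal H_\alpha$.

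**(F4)** (See [5] and [10, §3].) Let $P$ be an interval order. The sets $I_x=\{A\in AM(P):x\in A\}$ are nonempty intervals, and $x<y$ if and only if $I_x$ lies entirely below $I_y$. If $P$ is FAC and scattered, then $AM(P)$ is scattered.

**(F5)** (See [2] and [9].) If modules $M,N$ intersect, then $M\cup N$ is a module. If $N\not\subseteq M$, then $M\setminus N$ is a module. A bipartite graph with at least four vertices is prime if and only if it is connected and distinct vertices have distinct neighbourhoods.

Every module of a poset is a module of its incomparability graph. So (F5) shows that $H(C)$ and $L(C)$ are prime when $|C|\ge2$.

## 3. Proof of Theorem 1

**Lemma 5.** *Let $P$ be FAC and let $C$ be $\mathbb Q$ or an infinite cardinal. Suppose $a_i,b_i\in P$ $(i\in C)$ satisfy $b_i<a_j$ for $i<j$ and $b_i\parallel a_j$ for $i\ge j$. Then $P$ contains $L(C)$.*

*Proof.* Let $i<j$. Then $a_j\le a_i$ would give $b_i<a_i$, and $b_j\le b_i$ would give $b_j<a_j$. Hence the $a_i$ are distinct, and any comparability among them follows the order of $C$. The same holds for the $b_i$. Apply (F1) twice, colouring incomparable pairs red. This gives a copy of $C$ on which both families are chains. ∎

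### A copy of $\mathbb Q$ gives $L(\mathbb Q)$

Let $(c_q)_{q\in\mathbb Q}$ be strictly increasing in a prime FAC poset $P$. As in [10, §4] and [7], we locate elements relative to this chain. Define, in $[-\infty,\infty]$,
$$l(x)=\sup\{q:c_q\le x\},\qquad r(x)=\inf\{q:x\le c_q\}.$$
Both maps are order-preserving, $l\le r$, and $l(c_q)=r(c_q)=q$. Moreover,
$$r(x)<l(y)\ \Longrightarrow\ x<y,\tag{1}$$
$$l(x)<l(y)\text{ and }r(y)<r(x)\ \Longrightarrow\ x\parallel y.\tag{2}$$
Call $x$ *wide* if $l(x)<r(x)$.

*Step 1: some nonempty bounded open interval $J\subset\mathbb R$ includes $[l(x),r(x)]$ for no wide $x$.* Otherwise we can choose wide elements $x_n$ with $[l(x_0),r(x_0)]\subset(0,1)$ and
$$[l(x_{n+1}),r(x_{n+1})]\subset(l(x_n),r(x_n)).$$
By (2), they form an infinite antichain.

*Step 2: the values $l(x),r(x)$ of wide elements are dense in $J$.* Suppose none lies in $(u,v)\subseteq J$, where $u<v$. Put
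$$M=\{x:l(x)=r(x)\in(u,v)\}.$$
If $y\notin M$, neither $l(y)$ nor $r(y)$ lies in $(u,v)$. So $r(y)\le u$, or $l(y)\ge v$, or $l(y)\le u<v\le r(y)$. By (1) and (2), $y$ is respectively below, above, or incomparable with all of $M$. Thus $M$ is an infinite proper module, a contradiction.

*Step 3.* A union of two nowhere dense sets is nowhere dense. After shrinking $J$, which preserves Step 1, either the $l$-values or the $r$-values of wide elements are dense in $J$. Since $L(\mathbb Q)$ is self-dual, we may assume the former.

Choose disjoint nonempty open intervals $J_i\subset J$ $(i\in\mathbb Q)$, ordered like their indices. For example, take the bounded gaps of a Cantor set in $J$. Choose a wide $a_i$ with $l(a_i)\in J_i$. By Step 1, $r(a_i)\ge\sup J$. Choose a rational $q_i\in J_i$ above $l(a_i)$ and put $b_i=c_{q_i}$. By (1) and (2), Lemma 5 applies, so $P$ contains $L(\mathbb Q)$.

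### A copy of $\kappa$ gives $L(\kappa)$

Let $(c_\alpha)_{\alpha<\kappa}$ be strictly increasing. Put
$$D_\alpha=\{x:x\le c_\alpha\},\qquad U=\bigcup_{\alpha<\kappa}D_\alpha,\qquad B_\beta=\{x\in U:x\not\ge c_\beta\}.$$
For $x\notin U$, let $h(x)$ be the least $\alpha$ with $c_\alpha\not<x$, or $\kappa$ if there is none. Then $c_\alpha<x$ for $\alpha<h(x)$, and $c_\alpha\parallel x$ for $h(x)\le\alpha<\kappa$.

*Case 1: the values of $h$ below $\kappa$ are unbounded in $\kappa$.* Choose $a_i\notin U$ $(i<\kappa)$ with $h(a_i)<\kappa$ strictly increasing. Put $b_i=c_{h(a_i)}$ and apply Lemma 5.

*Case 2: some $B_\beta$ is included in no $D_\alpha$.* We choose $a_i,b_i$ by recursion on $i<\kappa$. By regularity, there is $\alpha_i\ge\beta$, larger than all earlier $\alpha_j$, such that $a_i=c_{\alpha_i}$ is strictly above all earlier $b_j$. Choose $b_i\in B_\beta\setminus D_{\alpha_i}$.

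For $j\le i$ we have $c_\beta\le a_j\le a_i$. Hence neither $b_i\ge a_j$ nor $b_i\le a_j$, and Lemma 5 applies.

*Case 3: neither case holds.* Choose $\gamma<\kappa$ such that every $x\notin U$ has $h(x)\le\gamma$ or $h(x)=\kappa$. Choose $\gamma=\beta_0<\beta_1<\cdots$ with $B_{\beta_n}\subseteq D_{\beta_{n+1}}$, and put
$$M=U\setminus\bigcup_{n<\omega}D_{\beta_n}.$$
The set $M$ misses every $B_{\beta_n}$, so its elements are above every $c_{\beta_n}$. Thus $U\setminus M$ lies entirely below $M$. An element $x\notin U$ is above all of $M$ if $h(x)=\kappa$, and incomparable with all of $M$ if $h(x)\le\gamma$.

So $M$ is a module. It omits $c_0$, and it is infinite because $\sup_n\beta_n<\kappa$. This contradicts primality.

### Conclusion

Duality handles $\kappa^*$, and $L(C)$ contains $C$. This proves part 1.

If $|P|\ge\kappa$, then (F1) gives a chain of size $\kappa$ in $P$. If $P$ is also scattered, it contains $\kappa$ or $\kappa^*$ by (F2). So part 2 follows from part 1. Part 3 follows from parts 1 and 2 with $\kappa=\omega_1$. ∎

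## 4. Proof of Theorem 2

*Part 1.* We adapt Gallai's finite argument [6]. Let $X$ be a graph or a poset with at least two elements. Let $\Gamma$ be the graph itself or the incomparability graph, respectively, and suppose $\Gamma$ omits $\mathsf T$. If $\Gamma$ or its complement is disconnected, the components give a Gallai decomposition. So assume both are connected.

For each nonempty proper module $M$, some vertex outside $M$ is adjacent to all of $M$, and another is adjacent to none of $M$. If every finite set lay in a proper module, we could use these two choices alternately to build $\mathsf T$. Hence some finite set lies in no proper module.

The union of a chain of proper modules is therefore a proper module. By Zorn's lemma, every element lies in a maximal proper module.

By the connectivity assumptions, $X$ cannot be partitioned into two nonempty modules. If two distinct maximal proper modules $M,N$ intersected, then by (F5) the sets $N$ and $M\setminus N$ would form such a partition. So the maximal proper modules partition $X$ into at least three parts. By maximality, the quotient is prime.

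Conversely, $\mathsf T$ has no Gallai decomposition. It and its complement are connected. It also contains no prime graph, because the two least vertices of any induced subgraph form a module of that subgraph.

*Part 2.* Let $\mathcal K$ be the class of nonempty FAC posets omitting the three ladders, and let $\mathcal K_0$ be the generated class.

All permitted index posets lie in $\mathcal K$. A sum of FAC posets over an FAC index is FAC. A prime subposet of a sum either lies in one part or meets each part at most once, and in the latter case it embeds in the index. Hence $\mathcal K_0\subseteq\mathcal K$.

Suppose $P_0\in\mathcal K\setminus\mathcal K_0$. A poset is the sum, over a chain, of the components of its incomparability graph. So some component $P'$ of $P_0$ is not in $\mathcal K_0$.

By part 1, $P'$ has a Gallai decomposition. Its index embeds in $P'$ and is not a chain. By Theorem 1, the index is a finite antichain or a countable scattered prime FAC poset. Hence some part $P_1$ lies in $\mathcal K\setminus\mathcal K_0$.

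Now $P_1$ is a proper module of $P'$, whose incomparability graph is connected. So some $x_0\in P'\setminus P_1$ is incomparable with all of $P_1$. Repeating the argument inside $P_1$, and so on, produces an infinite antichain $x_0,x_1,\dots$. This is a contradiction. ∎

## 5. Proof of Theorem 3

Fix a regular uncountable $\kappa$. Call a set *big* if it has at least $\kappa$ elements, and *small* otherwise. The main step concerns families of sets.

**Lemma 6.** *Let $\mathcal F$ be a big family of subsets of a set $W$. There are a chain $I$, points $w_i\in W$ and sets $F_i\in\mathcal F$ $(i\in I)$ forming one of these patterns:*

* *(a) $I=\omega$, and $w_i\in F_j\iff i=j$;*
* *(b) $I=\omega$, and $w_i\in F_j\iff i\ne j$;*
* *(c) $I\in\{\mathbb Q,\kappa,\kappa^*\}$, and $w_i\in F_j\iff i\le j$.*

*Proof.* Assume (a) and (b) do not occur. A *reduct* of $(W,\mathcal F)$ is a pair $(W',\mathcal F')$ where $W'\subseteq W$ and $\mathcal F'$ is a big subfamily of $\{F\cap W':F\in\mathcal F\}$. Any pattern in a reduct lifts to the original pair. We first pass to a reduct with two properties.

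* **(A)** If $F\in\mathcal F$ and $w\in F$, then $\{G\setminus F:G\in\mathcal F,\ w\notin G\}$ is small.
* **(B)** If $F\in\mathcal F$ and $w\in W\setminus F$, then $\{G\cap F:G\in\mathcal F,\ w\in G\}$ is small.

If $F_0,w_0$ violate (A), pass to the reduct
$$\bigl(W\setminus F_0,\ \{G\setminus F_0:G\in\mathcal F,\ w_0\notin G\}\bigr).$$
Its points lie outside $F_0$, and its sets lift to sets omitting $w_0$. Repeating this step infinitely often would give (a). So we reach a reduct satisfying (A). Property (A) passes to all further reducts.

Similarly, if $F_0,w_0$ violate (B), pass to $(F_0,\{G\cap F_0:G\in\mathcal F,\ w_0\in G\})$. Infinitely many repetitions would give (b). We may therefore assume both (A) and (B).

Say that $w$ *splits* $\mathcal G\subseteq\mathcal F$ if the members containing $w$ and the members omitting $w$ both form big families.

*Case 1: some big $\mathcal G\subseteq\mathcal F$ is split by no point.* Let $Z$ be the set of points lying in at least $\kappa$ members of $\mathcal G$. At each point, fewer than $\kappa$ members of $\mathcal G$ disagree with $Z$.

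Recursively, for $\alpha<\kappa$, choose $F_\alpha\in\mathcal G\setminus\{Z\}$ agreeing with $Z$ at all $w_\beta$ with $\beta<\alpha$. Then choose $w_\alpha\in F_\alpha\triangle Z$. Passing to a subsequence, assume that all or none of the $w_\alpha$ lie in $Z$.

Colour $\alpha<\beta$ red if $w_\beta\notin F_\alpha\triangle Z$, and blue otherwise. An infinite red set gives (a) or (b). So by (F1) we may assume
$$w_\beta\in F_\alpha\triangle Z\iff\beta\ge\alpha.$$
If no $w_\alpha$ lies in $Z$, this is (c) with $I=\kappa^*$. Otherwise $w_\beta\in F_\alpha\iff\beta<\alpha$, and replacing $F_\alpha$ by $F_{\alpha+1}$ gives (c) with $I=\kappa$.

*Case 2: every big subfamily is split by some point.* Write $v(\mathcal G)=\bigcup\mathcal G\setminus\bigcap\mathcal G$. We claim that for every big $\mathcal G\subseteq\mathcal F$ there are $w\in v(\mathcal G)$, $F\in\mathcal G$ and big families $\mathcal A,\mathcal B\subseteq\mathcal G$ such that:

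* (i) $v(\mathcal A)\cup\{w\}$ is included in $F$ and in every member of $\mathcal B$;
* (ii) $v(\mathcal B)$ is disjoint from $F$ and from every member of $\mathcal A$;
* (iii) no member of $\mathcal A$ contains $w$.

Choose $w$ splitting $\mathcal G$, and $w'$ splitting $\{G\in\mathcal G:w\in G\}$. Choose $F\in\mathcal G$ containing $w$ but not $w'$. Let $\mathcal A$ consist of the members of $\mathcal G$ omitting $w$, and $\mathcal B$ of those containing both $w$ and $w'$.

By (A), (B) and regularity, we can shrink these families, keeping them big, so that $A\setminus F$ is constant for $A\in\mathcal A$ and $B\cap F$ is constant for $B\in\mathcal B$.

Now fix $A_0\in\mathcal A$ and $B_0\in\mathcal B$. Since $w\in B_0\setminus A_0$, we can shrink again so that $A\setminus B_0$ and $B\cap A_0$ are also constant. For all remaining $A\in\mathcal A$ and $B\in\mathcal B$ we have
$$F\cap B=F\cap B_0\supseteq v(\mathcal A),\qquad F\cup A=F\cup A_0\subseteq W\setminus v(\mathcal B).$$
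This proves the claim.

Start with $\mathcal G_\emptyset=\mathcal F$. For each finite binary word $s$, apply the claim to $\mathcal G_s$ to get $w_s$, $F_s$, $\mathcal G_{s0}=\mathcal A$ and $\mathcal G_{s1}=\mathcal B$. Whenever $t$ extends $s$, we have $F_t\in\mathcal G_s$ and $w_t\in v(\mathcal G_s)$.

Order the words so that the extensions of $s0$ precede $s$ and the extensions of $s1$ follow $s$. This order is isomorphic to $\mathbb Q$. If $t<u$, apply (i)–(iii) at their longest common prefix to get $w_t\in F_u$ and $w_u\notin F_t$. Also $w_t\in F_t$. This is (c) with $I=\mathbb Q$. ∎

**Proof of Theorem 3.** Let $G=(V,E)$ be prime, with $V$ big and no infinite clique. Start with $K=\emptyset$ and $X=V$. While some $x\in X$ has at least $\kappa$ neighbours in $X$, add $x$ to $K$ and replace $X$ by that set of neighbours. (A similar passage to a common neighbourhood is used in [9].)

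The process stops, because $K$ is a clique. At the end, $K$ is finite, $X$ is its set of common neighbours, $X$ is big, and all degrees in $G[X]$ are less than $\kappa$. Since $\kappa$ is regular and uncountable, every component of $G[X]$ is small, and there are at least $\kappa$ components.

Put $W=V\setminus(K\cup X)$, and let $\tau(x)$ be the set of neighbours in $W$ of $x\in X$.

*Case 1: $\tau$ takes at least $\kappa$ values.* Lemma 6 gives $w_i\in W$ and $F_i=\tau(x_i)$. In each pattern, the $w_i$ are distinct and so are the $x_i$. By two applications of (F1), we may assume that both sets of vertices are independent, without changing the order type of $I$.

Pattern (b) now gives $\mathsf{Cr}$, and pattern (c) gives $H(\mathbb Q)$ or $H(\kappa)$. Consider pattern (a). Each $w_i$ has a non-neighbour in the finite set $K$, so some $c\in K$ is nonadjacent to infinitely many $w_i$. Since $c$ is adjacent to every $x_i$, we obtain $\mathsf S$.

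*Case 2: $\tau$ takes fewer than $\kappa$ values.* Two isolated vertices of $G[X]$ with the same value of $\tau$ would form a module. So at least $\kappa$ components have more than one vertex.

On such a component $\tau$ is not constant, since the component would otherwise be a module of $G$. The component therefore has an edge $xy$ with $\tau(x)\not\subseteq\tau(y)$. Infinitely many components give the same pair $(\tau(x),\tau(y))$. Their chosen edges, together with one vertex of $\tau(x)\setminus\tau(y)$, induce $\mathsf S$.

*Sharpness.* An uncountable subdivided star, an uncountable crown, $H(\mathbb R)$ and $H(\omega_1)$ are bipartite, and prime by (F5). Each contains just one of the four listed graphs, for these reasons.

* A subdivided star has no cycle, while the other three graphs do.
* In a crown, each vertex has only one non-neighbour on the opposite side. This fails in the other three graphs, which are connected.
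* Unlike $\mathsf S$ and $\mathsf{Cr}$, a half graph has no induced matching with two edges.
* By comparing neighbourhoods, an embedding of $H(C)$ in $H(D)$ gives an embedding of $C$ or $C^*$ in $D$. ∎

**Corollary 7.** *Let $\mathcal C$ be a class of posets, or of graphs, defined by omitting a set of finite structures.*

1. *For posets: all prime FAC members of $\mathcal C$ are countable and scattered if and only if some finite ladder is not in $\mathcal C$.*
2. *For graphs: all prime members of $\mathcal C$ with no infinite clique are countable if and only if some finite subdivided star, some finite crown and some finite half graph are not in $\mathcal C$.*

*Proof.* Sufficiency follows from Theorems 1 and 3. If $\mathcal C$ contains all finite structures of one of the listed kinds, it also contains the uncountable ones. These are prime, and they have width two or are bipartite. ∎

## 6. Proof of Theorem 4

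A *cut* of a chain is a partition into a nonempty initial segment and a nonempty final segment. An interval *crosses* the cut if it meets both sides. Two sets *overlap* if they intersect and neither includes the other.

We order a family $\mathcal J$ of nonempty intervals by "lies entirely below". Its antichains are then its pairwise intersecting subfamilies. Write $\mathcal J_p=\{I\in\mathcal J:p\in I\}$.

### Construction

**Lemma 8.** *Let $|C|\ge3$, and let $\mathcal J$ be a family of nonempty proper intervals of $C$ such that:*

* *(J1) every point is the maximum of some member and the minimum of some member;*
* *(J2) every interval $S\ne C$ with $|S|\ge2$ overlaps some member;*
* *(J3) every pairwise intersecting subfamily is finite.*

*Then $\mathcal J$ is a prime FAC interval order and $AM(\mathcal J)\cong C$.*

*Proof.* Finitely many pairwise intersecting intervals have a common point. So by (J3), every antichain is included in some $\mathcal J_p$. For $p<q$, (J1) gives a member of $\mathcal J_p$ lying below a member of $\mathcal J_q$. Hence the sets $\mathcal J_p$ are exactly the maximal antichains, and $p\mapsto\mathcal J_p$ is an isomorphism.

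We also note a consequence of (J1): if $p\notin I\in\mathcal J$, then some member of $\mathcal J_p$ is disjoint from $I$.

Let $M$ be a module with $|M|\ge2$. Choose $I,I'\in M$ and $p\in I\setminus I'$. Some $K\in\mathcal J_p$ is disjoint from $I'$. It meets $I$, so it belongs to $M$. Thus $M$ has two disjoint members.

Let $S$ be the convex hull of $\bigcup M$, and let $J\in\mathcal J\setminus M$. If $J$ is above or below all members of $M$, it is disjoint from $S$. Otherwise $J$ meets every member of $M$, and we claim that $J\supseteq S$.

If not, choose $q\in\bigcup M\setminus J$ and $J'\in\mathcal J_q$ disjoint from $J$. Then $J'\notin M$. As $J'$ meets one member of $M$, it meets them all. The disjoint intervals $J,J'$ then both meet two disjoint members of $M$, which is impossible in a chain. This proves the claim.

So no member overlaps $S$, and (J2) gives $S=C$. Since all members are nonempty and proper, no member lies outside $M$. ∎

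For a nonempty countable scattered chain $C$, let $\rho(C)$ be the least $\alpha$ with $C\in\mathcal H_\alpha$. By induction on $\rho(C)$, we construct a family $\mathcal J(C)$ of nonempty intervals satisfying (J1)–(J3) and also:

* (J4) every cut of $C$ is crossed by a member;
* (J5) all members are proper if $|C|\ge3$;
* (J6) the width is at most $\rho(C)+1$ if $\rho(C)$ is finite.

If $\rho(C)=0$, take $\{C\}$. If $\rho(C)=1$, then $C$ is isomorphic to an interval of $\mathbb Z$. Take all pairs of consecutive points, and the singletons of the endpoints of $C$ that exist. All six properties are immediate.

Let $\rho(C)\ge2$. Write $C=\sum_i C_i$ over an interval of $\mathbb Z$, with $\rho(C_i)<\rho(C)$. Merge each maximal run of singleton summands into one summand, which has rank at most one. Now no two consecutive summands are singletons. All summands still have smaller rank than $C$, so there are at least two.

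Choose one cut inside each non-singleton summand. Call two points of $C$ equivalent if none of these cuts separates them, and call the equivalence classes *pieces*. The pieces are disjoint intervals. No piece includes a non-singleton summand, and any two consecutive summands are both met by some piece. Define
$$\mathcal J(C)=\{\text{pieces}\}\cup\bigcup_i\mathcal J(C_i).$$

Properties (J1) and (J5) are clear. A pairwise intersecting subfamily has at most one piece, and its other members lie in a single $\mathcal J(C_i)$. This gives (J3) and (J6). A cut inside a summand is crossed by induction, and a cut between consecutive summands is crossed by a piece. This gives (J4).

For (J2), let $S\ne C$ be an interval with $|S|\ge2$. There are three possibilities.

* If $S\subsetneq C_i$ for some $i$, use (J2) for $C_i$.
* If $S$ overlaps some $C_i$, it determines a cut of $C_i$. A member of $\mathcal J(C_i)$ crossing this cut overlaps $S$.
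* Otherwise $S$ is a union of summands, at least one of them not a singleton. Take two consecutive summands, one inside $S$ and one outside. A piece meeting both cannot include $S$, so it overlaps $S$.

This completes the construction. By induction on $r$, every nonempty subchain of $\mathbb Z^r$ lies in $\mathcal H_r$. So Lemma 8 and (J6) prove sufficiency in both parts of Theorem 4.

### Necessity

Let $P$ be a prime FAC interval order and $C=AM(P)$. The intervals $I_x$ in (F4) are distinct, since two elements with the same interval would form a module. Identify $P$ with this family $\mathcal J$ of intervals.

As $|P|\ge4$, we have $|C|\ge3$. By Theorem 1, $P$ is countable and scattered. So $C$ is countable, because antichains are finite, and scattered by (F4). This proves part 1.

For part 2, note that $\mathcal J_p$ is the maximal antichain $p$ itself. Thus
$$\mathcal J_p\text{ is finite and nonempty, and }\mathcal J_p\not\subseteq\mathcal J_q\text{ for }p\ne q.\tag{3}$$
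Also, every cut of $C$ is crossed by a member of $\mathcal J$. Otherwise $P$ would be a sum over a two-element chain.

Let $\sim_0$ be equality on $C$. Put $x\sim_{r+1}y$ if the closed interval between $x$ and $y$ meets only finitely many $\sim_r$-classes. These are equivalence relations with convex classes. Each $\sim_{r+1}$-class is a sum of $\sim_r$-classes over an interval of $\mathbb Z$. By induction, each $\sim_r$-class embeds in $\mathbb Z^r$.

Call an interval *$r$-large* if it meets infinitely many $\sim_r$-classes.

**Observation.** *If $x\not\sim_{r+1}y$, there is a cut separating $x$ and $y$ such that every interval crossing it is $r$-large.*

Indeed, between $x$ and $y$ there is a strictly monotone sequence of points in distinct $\sim_r$-classes. Take the cut at its limit. Any interval crossing this cut contains all but finitely many terms.

**Lemma 9.** *Every $r$-large interval $D$ properly includes each of some $r+2$ pairwise intersecting members of $\mathcal J$.*

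*Proof.* We use induction on $r$. By symmetry, assume $D$ contains $x_0<x_1<\cdots$ in distinct $\sim_r$-classes. Call a member of $\mathcal J$ *long* if it contains all but finitely many $x_n$, and *short* otherwise. By convexity, a short member contains only finitely many $x_n$.

The long members pairwise intersect, so there are finitely many. After discarding initial terms, we may assume that each long member contains every $x_n$. Since $\mathcal J_{x_0}$ is finite, there is $m\ge1$ such that no short member contains both $x_0$ and $x_m$. Put
$$E=\bigcup_{n\ge m}[x_m,x_n].$$
Every long member includes $E$. A short member meeting $E$ lies in $(x_0,x_n)$ for some $n$, so it is a proper subset of $D$. All long members belong to $\mathcal J_{x_0}$, so by (3) each point of $E$ lies in a short member.

We claim that every cut $(E_1,E_2)$ of $E$ is crossed by a short member. Otherwise, each short member is included in $E_2$ or disjoint from it, while each long member includes $E_2$. The members included in $E_2$ then form a module. This module is infinite, because short members cover $E_2$ and each contains only finitely many $x_n$. It is proper, because it misses $\mathcal J_{x_0}$. This contradicts primality and proves the claim.

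Suppose $r=0$. By the claim, some short member $I$ contains distinct points $p,q\in E$. Choose $I'\in\mathcal J_p\setminus\mathcal J_q$. It is short, and $I,I'$ are as required.

Suppose $r\ge1$. Apply the Observation to $x_m\not\sim_r x_{m+1}$. By the claim, a short member $I\subsetneq D$ crosses the resulting cut, so $I$ is $(r-1)$-large. By induction, $I$ properly includes $r+1$ pairwise intersecting members. Adding $I$ gives $r+2$. ∎

Finally, let $P$ have width at most $k$. Suppose two points of $C$ are not $\sim_{k-1}$-equivalent. Every cut is crossed, so the Observation gives a $(k-2)$-large member $I\in\mathcal J$. By Lemma 9, $I$ properly includes $k$ pairwise intersecting members. Together with $I$, they form an antichain of size $k+1$, a contradiction.

Hence $C$ is a single $\sim_{k-1}$-class, and it embeds in $\mathbb Z^{k-1}$. ∎
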